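# Linear widths of intersections of finite-dimensional balls and of Sobolev classes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Widths of intersections of finite-dimensional balls have been studied since the work of Galeev [1], who used them for function classes defined by several restrictions on derivatives. The Kolmogorov widths of such intersections in $l_q^N$, $q<\infty$, are now known in order [13]. Here we consider the linear widths.

The linear $n$-width of a set $C$ in a normed space $X$ is
$$\lambda_n(C,X)=\inf_{{\rm rk}\,A\le n}\ \sup_{x\in C}\|x-Ax\|,$$
where $A$ runs over continuous linear operators on $X$. It dominates both the Kolmogorov width $d_n(C,X)$ and the Gelfand width $d^n(C,X)$.

Let $B_p^N$ be the unit ball of $l_p^N$, and let $1/p+1/p'=1$. We study the set
$$M=\bigcap_{\alpha\in\mathcal A}\nu_\alpha B^N_{p_\alpha},\qquad 1\le p_\alpha\le\infty,\quad \inf_\alpha\nu_\alpha>0,\tag{1}$$
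where $\mathcal A$ is an arbitrary nonempty index set.

Gluskin [3] found the linear widths of one ball; for other symmetric sequence spaces see Hinrichs [5]. Vasil'eva [13] estimated $d_n(M,l_q^N)$ for $n\le N/2$. For $q\le2$ this width has the order of the radius of $M$, hence so does $\lambda_n(M,l_q^N)$. For $q>2$, the closest result on linear widths is [15, Theorem 3]. It covers two cases: $q'\le p_\alpha\le q$ for all $\alpha$, and $p_\alpha\ge2$ for all $\alpha$. In both, the linear width has the order of the Gelfand width. Linear widths of some intersections of weighted function classes were estimated in [14].

In this paper the position of the $p_\alpha$ relative to $q'$, $2$ and $q$ is arbitrary. It turns out that $\lambda_n$ can exceed both $d_n$ and $d^n$ by a power of $n$. If balls $B_1^N$ are present, a logarithmic factor appears.

The signs $\lesssim$, $\gtrsim$, $\asymp$ denote estimates up to positive constants, and a subscript lists the parameters on which the constants may depend. Logarithms are natural. By $x_1^*\ge\dots\ge x_N^*$ we denote the rearranged moduli of the coordinates of $x$.

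For real $k\in[1,N]$ we set $\varphi(k)=\inf_\alpha\nu_\alpha k^{-1/p_\alpha}$, and
$$R_s=\max_{1\le k\le N}k^{1/s}\varphi(k),\qquad Q=\max_{1\le k\le N}k\varphi(k)\log^{1/q}\frac{eN}{k},$$
$$\Phi=\min\bigl\{R_q,\ n^{-1/2}(N^{1/q}R_2+Q)\bigr\}.$$
Up to a factor 2, $R_s$ is the radius of $M$ in $l_s^N$.

**Theorem 1.** *Let $2<q<\infty$, $1\le n\le N/2$, and let $M$ be given by (1). Then*
$$\Phi\underset{q}{\lesssim}\lambda_n(M,l_q^N)\underset{q}{\lesssim}\Phi\log^{1/2-1/q}(eN).$$
*The lower estimate is sharp in the following cases.*

1. *If $\hat p=\inf_\alpha p_\alpha>1$, then for all $n\le N/2$*
$$\lambda_n(M,l_q^N)\underset{q,\hat p}{\asymp}\Phi\underset{q,\hat p}{\asymp}\min\bigl\{R_q,\ n^{-1/2}(N^{1/q}R_2+R_1)\bigr\}.$$
2. *If the $p_\alpha$ are arbitrary, $\varepsilon>0$, and $n\le N^{2/q}$ or $n\ge N^{2/q+\varepsilon}$, then $\lambda_n(M,l_q^N)\underset{q,\varepsilon}{\asymp}\Phi$.*

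Thus a gap, which is at most logarithmic, remains only when $\hat p=1$ and $N^{2/q}<n<N^{2/q+\varepsilon}$. For example, for $M=B_\infty^N\cap kB_1^N$, $1\le k\le N$, we have
$$\Phi=\min\bigl\{k^{1/q},\ n^{-1/2}\bigl(k^{1/2}N^{1/q}+k\log^{1/q}(eN/k)\bigr)\bigr\}.$$

In assertion 2, a single operator serves all intersections. Denote $\Lambda(x)=\sum_{j=1}^Nx_j^*\log^{1/q}(eN/j)$.

**Theorem 2.** *Let $2<q<\infty$, $\varepsilon>0$, $N^{2/q+\varepsilon}\le n\le N$. There is a matrix $A$ of rank at most $n$ such that*
$$\|x-Ax\|_q\underset{q,\varepsilon}{\lesssim}n^{-1/2}\bigl(N^{1/q}\|x\|_2+\Lambda(x)\bigr),\qquad x\in\mathbb R^N.$$

Now let $W^r_p$ be the unit ball of the Sobolev space on the torus $\mathbb T^d$, and let
$$\mathcal W=\bigcap_{j=1}^sW^{r_j}_{p_j},\qquad r_j\in\mathbb Z_+,\quad 1\le p_j\le\infty.$$
We set
$$h(u)=\min_{0\le\tau\le1}\max_j\Bigl(\frac{r_j}d+\tau\Bigl(u-\frac1{p_j}\Bigr)\Bigr),$$
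$$\rho=h(1/q),\qquad\beta_1=\tfrac12-h(1/2),\qquad\beta_2=1-\tfrac1q-h(1),\qquad\beta=\max\{\beta_1,\beta_2\}.$$
Put $\sigma=1$ if $\beta_2\ge\beta_1$ and $p_j=1$ for every $j$ with the largest $r_j$. Otherwise put $\sigma=0$.

**Theorem 3.** *Let $2<q<\infty$, $\rho>0$, $n\ge2$. The following estimates hold with constants independent of $n$.*

1. *If $\beta+\rho\ge1/2$, then $\lambda_n(\mathcal W,L_q)\asymp n^{-\rho}$.*
2. *If $\beta+\rho<1/2$ and $\beta<0$, then $\lambda_n(\mathcal W,L_q)\asymp n^{\beta-1/2}\log^{\sigma/q}n$.*
3. *Let $\beta+\rho<1/2$ and $\beta>0$; for $\sigma=1$ suppose also that $\beta+\rho>1/q$. Then*
$$\lambda_n(\mathcal W,L_q)\asymp\bigl(n^{-1/2}\log^{\sigma/q}n\bigr)^{\rho/(\beta+\rho)}.$$

We always have $\beta+\rho\ge1/q$, so only limiting values of the parameters are excluded.

**Example.** Let $d=2$ and $\mathcal W=W^1_1\cap W^0_\infty$; the class $W_1^1$ may be replaced by the unit ball of $BV$. Then $h(u)=u/2$, and
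$$\lambda_n(\mathcal W,L_q)\asymp\begin{cases}n^{-\frac1{q+2}},&2<q<4,\\[2pt] n^{-\frac1{2(q-1)}}(\log n)^{\frac1{q(q-1)}},&4\le q<\infty.\end{cases}$$
On the other hand, $d_n(\mathcal W,L_q)\lesssim n^{-1/(q+2)}$ and $d^n(\mathcal W,L_q)\lesssim n^{-1/q}\log^2n$ (see the end of §4). So for $q>4$ the linear widths decay at a slower power rate than both.

The upper estimates for $M$, including Theorem 2, are proved in §2, and the lower estimate in §3. Sections 4 and 5 contain the proof of Theorem 3.

## 2. Upper estimates for widths of $\cap_\alpha\nu_\alpha B^N_{p_\alpha}$

For a bounded set $U$ in a Euclidean space we write $r(U)=\sup_{x\in U}\|x\|_2$ and $\ell(U)=\mathsf E\sup_{x\in U}\langle g,x\rangle$, where $g$ is a standard Gaussian vector. Recall that $\mathsf E\|g\|_t\lesssim t^{1/2}N^{1/t}$ in $\mathbb R^N$ for $1\le t<\infty$.

The first inclusion below is essentially Galeev's [1].

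**Proposition 1.** *For $1\le s\le\infty$ we have $M\subset R_sB_s^N$. Moreover,*
$$\sup_{x\in M}\Lambda(x)\underset q\lesssim Q,\qquad \ell(M)\underset q\lesssim Q\log^{1/2-1/q}(eN).$$
*If $\hat p>1$, then $\ell(M)\underset{\hat p}\lesssim R_1\underset{q,\hat p}\asymp Q$.*

**Proof.** Let $F(u)=\log\sup_{x\in M}\|x\|_{1/u}$, $0\le u\le1$. By Hölder's inequality, $F$ is convex and its slopes lie in $[0,\log N]$. Let $\log k$, $1\le k\le N$, be a subgradient of $F$ at $u$. Then
$$\log\nu_\alpha\ge F(1/p_\alpha)\ge F(u)+(1/p_\alpha-u)\log k$$
for all $\alpha$. Hence
$$e^{F(u)}\le k^u\varphi(k).\tag2$$
This gives the inclusion.

Now let $u\in[0,1)$ minimize $F(u)-u\log(eN)-\log(1-u)$, and put $t=(1-u)^{-1}$, $k=eNe^{-t}$. Then $\log k$ is a subgradient of $F$ at $u$, and $1\le k\le N$. In particular, $t=\log(eN/k)\le\log(eN)$. By (2),
$$M\subset eQ\,t^{-1/q}N^{-1/t}B^N_{t'}.$$
The $l_t^N$-norm of the sequence $\log^{1/q}(eN/j)$ is at most $(eN\,\Gamma(1+t/q))^{1/t}\lesssim t^{1/q}N^{1/t}$. Hölder's inequality now yields both estimates in terms of $Q$.

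If $\hat p>1$, the function $k^{1/\hat p}\varphi(k)$ is non-decreasing. Therefore $Q\asymp N\varphi(N)=R_1$, and $\ell(M)\le N^{1/\hat p}\varphi(N)\,\mathsf E\|g\|_{\hat p'}\lesssim R_1$. ∎

We need Chevet's inequality.

**Theorem A** (see [4]). *Let $G$ be an $n\times N$ matrix with independent standard Gaussian entries, and let $U\subset\mathbb R^N$, $V\subset\mathbb R^n$ be bounded. Then*
$$\mathsf E\sup_{x\in U,\,y\in V}\langle Gx,y\rangle\le\ell(U)r(V)+\ell(V)r(U).$$

The next estimate is a variant of Gluskin's method [3].

**Proposition 2.** *For all $n\ge1$ we have $\lambda_n(M,l_q^N)\underset q\lesssim n^{-1/2}(N^{1/q}R_2+\ell(M))$.*

**Proof.** For $n\le N^{2/q}$ we take $A=0$. Let $n>N^{2/q}$ and $A=n^{-1}G^TG$. For a matrix $B$ write $\|B\|=\sup_{x\in M}\|Bx\|_q$. Let $G'$ be an independent copy of $G$, and put $G_{1,2}=(G\pm G')/\sqrt2$. These are independent standard Gaussian matrices, so
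$$n\,\mathsf E\|A-I\|\le\mathsf E\|G^TG-G'^TG'\|=\mathsf E\|G_1^TG_2+G_2^TG_1\|\le2\,\mathsf E\sup_{x\in M,\,z\in T}\langle G_2x,G_1z\rangle,$$
where $T=B_{q'}^N$. We have $r(T)=1$ and $\ell(T)\lesssim N^{1/q}\le n^{1/2}$. Hence $\mathsf E\,\ell(G_1T)\le n^{1/2}\ell(T)$, and $\mathsf E\,r(G_1T)\lesssim n^{1/2}$ by Theorem A. It remains to apply Theorem A to $G_2$ with $U=M$, $V=G_1T$. ∎

Since $\lambda_n(M,l_q^N)\le R_q\le R_2$, Propositions 1 and 2 give all upper estimates in Theorem 1, except for the case $n\ge N^{2/q+\varepsilon}$ of assertion 2. That case follows from Proposition 1 and Theorem 2.

We turn to Theorem 2. Algebraic matrices with small off-diagonal entries are a classical tool for the widths of $B_1^N$ in $l_\infty^N$ (see Höllig [6]). We take a random principal submatrix of such a matrix.

**Theorem B** (Weil; see [9, Theorem 5.38]). *If $P$ is prime and $f\in\mathbb F_P[X]$, $1\le\deg f<P$, then*
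$$\Bigl|\sum_{a\in\mathbb F_P}e^{2\pi if(a)/P}\Bigr|\le(\deg f-1)\sqrt P.$$

Until the end of this section the constants depend on $q$ and $\varepsilon$. We suppose that $N$ is large; otherwise $A=0$ suffices.

Fix an integer $D\ge\max\{6q,1/\varepsilon\}$ and a prime $P\in[n/4,n/2]$. Let $\Omega\subset\mathbb C^P=\mathbb R^{2P}$ consist of the unit vectors $P^{-1/2}(e^{2\pi if(a)/P})_{a\in\mathbb F_P}$, where $\deg f\le D$ and $f(0)=0$. Then $N^{10}\le|\Omega|=P^D\le N^D$. Let $\mathsf P$ be the uniform probability on $\Omega$.

Using the real scalar product, we set
$$K(v,w)=D^{-1}\sqrt P\,\langle v,w\rangle\quad(v\ne w),\qquad K(v,v)=0.$$
By Theorem B, $|K|\le1$. By Newton's identities, the system $\sum_{i\le D}a_i^j=\sum_{i\le D}b_i^j$, $1\le j\le D$, holds in $\mathbb F_P$ only if $(b_i)$ is a permutation of $(a_i)$. Expanding the $2D$-th power, we obtain
$$\int_\Omega|\sqrt P\langle w,y\rangle|^{2D}\,d\mathsf P(w)\le D!\,\|y\|_2^{2D}.$$

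For $\mu\in\mathbb R^\Omega$ put $y_\mu=\sum_v\mu(v)v$ and
$$K\mu(w)=\sum_vK(w,v)\mu(v)=D^{-1}\sqrt P\,\bigl(\langle w,y_\mu\rangle-\mu(w)\bigr).$$
Here $\|\mu\|_1=\sum_v|\mu(v)|$. Markov's inequality, applied to each of the two terms, gives
$$\mathsf P\{|K\mu|>u\}\le(2\|y_\mu\|_2/u)^{2D}+N^{-8}\qquad(\|\mu\|_1\le1,\ u\ge1/N).\tag3$$

For $t\ge1$ denote $\mathcal M_t=\{\mu:\ \|\mu\|_1\le1,\ \|\mu\|_\infty\le e^t/|\Omega|\}$. The following proof is the entropy argument used by Lee [8] for Chang's lemma.

**Proposition 3.** *For $0<u\le1$ there is a set $\mathcal N\subset\mathcal M_t$ with $\log|\mathcal N|\lesssim tu^{-2}\log N$ and the following property: for each $\mu\in\mathcal M_t$ there is $\mu'\in\mathcal N$ such that $\|K\mu-K\mu'\|_\infty\le u$.*

**Proof.** On $\Omega\times\{\pm1\}$ consider the uniform probability $\pi_0$, the probability
$$\pi(v,\pm1)=\mu_\pm(v)+\frac{1-\|\mu\|_1}{2|\Omega|},$$
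and the functions $\chi_w(v,s)=sK(w,v)$. Then $K\mu(w)=\mathsf E_\pi\chi_w$. Since $\pi\le3e^t\pi_0$, the relative entropy satisfies ${\rm Ent}(\pi|\pi_0)\le3t$.

Suppose that $\pi_j$ is defined and $\mathsf E_\pi\chi-\mathsf E_{\pi_j}\chi>u/2$ for some $\chi\in\{\pm\chi_w\}$. Let $\pi_{j+1}$ be the probability proportional to $e^{u\chi/2}\pi_j$. By Hoeffding's lemma,
$${\rm Ent}(\pi|\pi_j)-{\rm Ent}(\pi|\pi_{j+1})=\frac u2\mathsf E_\pi\chi-\log\mathsf E_{\pi_j}e^{u\chi/2}\ge\frac{u^2}8.$$
So the process stops after at most $24t/u^2$ steps. The last measure is determined by the word formed by the chosen functions, and it approximates every $K\mu(w)$ within $u/2$. We put into $\mathcal N$ one element $\mu$ for each word that occurs. ∎

Given $v_1,\dots,v_N\in\Omega$, denote $c(\mu,u)=|\{j:\ |K\mu(v_j)|>u\}|$.

**Proposition 4.** *There are distinct $v_1,\dots,v_N\in\Omega$ such that*
$$c(\mu,6u)\lesssim N\,\mathsf P\{|K\mu|>u\}+u^{-2}\log^2N\qquad(\|\mu\|_1\le1,\ u\ge1/N),\tag4$$
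$$c(\mu,6u)\lesssim tu^{-2}\qquad(\mu\in\mathcal M_t,\ t\in\mathbb N,\ t\le2\log N,\ u\ge P^{-1/8}).\tag5$$

**Proof.** We choose the $v_j$ independently according to $\mathsf P$. They are distinct with probability at least $1-N^{-8}$. It suffices to prove (4) and (5) for $u=2^{-i}\le1$, with $3u$ in place of $6u$. For $\mu'$ from Proposition 3 we have
$$c(\mu,3u)\le c(\mu',2u),\qquad\xi:=\mathsf P\{|K\mu'|>2u\}\le\mathsf P\{|K\mu|>u\}.$$
For fixed $\mu'$, the variable $c(\mu',2u)$ is binomial with parameters $N$ and $\xi$.

For (4) we take $t=\log|\Omega|$; then $\mathcal M_t$ is the whole unit ball of $l_1(\Omega)$. Since $\mathsf Ee^{c(\mu',2u)}\le e^{2N\xi}$, with probability at least $1-N^{-3}$ we have
$$c(\mu',2u)\le2N\xi+\log|\mathcal N|+3\log N\quad\text{for all }\mu'\in\mathcal N.$$

For (5), note that $\|y_{\mu'}\|_2^2\le\|\mu'\|_2^2+DP^{-1/2}\lesssim P^{-1/2}$. By (3) and the inequality $D\ge6q$, we get $\xi\le N^{-2}$. Hence $c(\mu',2u)\ge m$ has probability at most $\binom NmN^{-2m}\le N^{-m}$. Take $m=\lceil\log|\mathcal N|/\log N\rceil+3\lesssim tu^{-2}$. With probability at least $1-N^{-3}$, we have $c(\mu',2u)<m$ for all $\mu'\in\mathcal N$.

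There are only $O(\log^2N)$ pairs $(t,u)$, so all these events hold together with positive probability. ∎

**Proof of Theorem 2.** Let $A=(\langle v_i,v_j\rangle)$ and $H=(K(v_i,v_j))$. Then ${\rm rk}\,A\le2P\le n$ and $A-I=DP^{-1/2}H$. We have to prove that
$$\|Hx\|_q\lesssim N^{1/q}\|x\|_2+\Lambda(x).$$
We regard $x$ as a function on $\Omega$ supported on the points $v_j$, so that $(Hx)_j=Kx(v_j)$. Let $\|x\|_1=1$; then $\Lambda(x)\ge1$. Put $Y=\|y_x\|_2$ and $l_0=\lceil(\log N)^{2q/(q-2)}\rceil$.

**Coordinates $(Hx)_l^*$ with $l>l_0$.** From (3) and (4) it follows that
$$(Hx)_l^*\lesssim Y(N/l)^{1/(2D)}+l^{-1/2}\log N,\qquad1\le l\le N.\tag6$$
Consequently,
$$Y^2=\|x\|_2^2+DP^{-1/2}\langle Hx,x\rangle\lesssim\|x\|_2^2+n^{-1/2}\bigl(YN^{1/(2D)}+\|x\|_2\log^{3/2}N\bigr).$$
This implies $Y\lesssim\|x\|_2+n^{-1/2}N^{1/(2D)}\le\|x\|_2+N^{-1/q}$. Substituting into (6), we obtain
$$\Bigl(\sum_{l>l_0}\bigl((Hx)_l^*\bigr)^q\Bigr)^{1/q}\lesssim N^{1/q}Y+l_0^{1/q-1/2}\log N\lesssim N^{1/q}\|x\|_2+1.$$

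**Coordinates with $l\le l_0$.** Their $l_q$-norm equals $\langle Hx,z\rangle=\langle x,Hz\rangle$ for some $z$ with $\|z\|_{q'}=1$ and $|{\rm supp}\,z|\le l_0$. We claim that for a sufficiently large constant $C_0$
$$\mathsf P\{|Kz|>C_0t^{1/q}\}\le e^{-t},\qquad t\in\mathbb N,\ t\le2\log N.\tag7$$

Suppose that the set $E$ on the left has larger measure. Let $\mu=|E|^{-1}{\rm sgn}\,Kz$ on $E$ and $\mu=0$ elsewhere; then $\mu\in\mathcal M_t$. By (5) and the bound $|K|\le1$, the $l$-th largest of the numbers $|K\mu(v_j)|$ is $\lesssim\min\{1,(t/l)^{1/2}\}$ for $l\le l_0$. Since $q>2$,
$$C_0t^{1/q}<\langle\mu,Kz\rangle=\sum_jz_jK\mu(v_j)\lesssim\Bigl(\sum_{l\ge1}\min\{1,t/l\}^{q/2}\Bigr)^{1/q}\lesssim t^{1/q}.$$
For large $C_0$ this is impossible, and (7) follows.

Applying (4) to $z/l_0$ and using (7), we get
$$c(z,6C_0t^{1/q})\le C_1(Ne^{-t}+l_0^2\log^2N)$$
with a constant $C_1\ge1$. Let $l_1=2C_1l_0^2\log^2N$. For $l>l_1$ we take $t=\lceil\log(2C_1N/l)\rceil$ and obtain $(Hz)_l^*\lesssim\log^{1/q}(eN/l)$. For $l\le l_1$ we use $(Hz)^*_l\le\|z\|_1\le l_0$. Hence
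$$\langle x,Hz\rangle\lesssim l_0l_1^{1/2}\|x\|_2+\Lambda(x)\lesssim N^{1/q}\|x\|_2+\Lambda(x).\qquad∎$$

## 3. Lower estimates for widths of $\cap_\alpha\nu_\alpha B^N_{p_\alpha}$

Here we prove that $\lambda_n(M,l_q^N)\gtrsim\Phi$. The constants depend only on $q$.

Let ${\rm rk}\,A\le n$, $B=I-A=(b_{ij})$, and $\delta=\sup_{x\in M}\|Bx\|_q$. For integer $k$, the set $M$ contains every vector with at most $k$ nonzero coordinates, all of modulus $\varphi(k)$. Since $\varphi$ is non-increasing, we can choose integers $k_0,k_1,k_2\in[1,N]$ such that, with $t=\log(eN/k_1)$,
$$k_0^{1/q}\varphi(k_0)\ge R_q/2,\qquad k_1\varphi(k_1)t^{1/q}\ge Q/2,\qquad k_2^{1/2}\varphi(k_2)\ge R_2/2.$$

A small number $\eta=\eta(q)\le1/256$ will be chosen at the end. We may suppose that
$$\delta\le\eta R_q.\tag8$$
It suffices to deduce that $\delta\gtrsim n^{-1/2}N^{1/q}R_2$ and $\delta>\eta n^{-1/2}Q$.

We first remove a small set of columns by an exhaustion argument, as in factorization theorems of Nikishin–Pisier type [12].

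**Proposition 5.** *Let (8) hold. There is a set $J\subset\{1,\dots,N\}$ with the following property. Let $b^*_{i,1}\ge b^*_{i,2}\ge\dots$ be the rearranged numbers $|b_{ij}|$, $j\in J$, extended by zeros. Then*
$$b^*_{i,l}\le16\eta\,l^{1/q-1}\quad(1\le i\le N,\ l\le k_0),\tag9$$
$$\sum_{i,l}(b^*_{i,l})^2\ge\frac{N^2}{16n}.\tag{10}$$

**Proof.** By (8), $\|Bx\|_q\le4\eta k_0^{1/q}$ for every $x\in\{0,\pm1\}^N$ with $|{\rm supp}\,x|\le2k_0$. Call a set $S$ with $1\le|S|\le k_0$ *bad* if it is the support of a vector $x_S\in\{0,\pm1\}^N$ such that $\|Bx_S\|_q>16\eta|S|^{1/q}$.

Suppose that some disjoint bad sets have total size at least $k_0/16$. Passing to a minimal such subfamily, we make the total size at most $2k_0$. With independent random signs we get
$$(4\eta)^qk_0\ge\mathsf E\Bigl\|\sum_S\pm Bx_S\Bigr\|_q^q\ge\sum_S\|Bx_S\|_q^q>(16\eta)^q\frac{k_0}{16}.$$
This is impossible for $q>2$.

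Let $J$ be the complement of the union of a maximal disjoint family of bad sets. Then $|J|\ge15N/16$, and $J$ contains no bad set. Taking for $x_S$ the signs of the $l$ largest entries of row $i$ within $J$, we obtain (9).

In particular, $|b_{jj}|\le1/16$ for $j\in J$. So the principal submatrix $A_J$ has trace at least $3N/4$. Let $\zeta_1,\dots,\zeta_n$ be a list of its eigenvalues containing all the nonzero ones. By Schur's inequality,
$$\sum_{i,j\in J}b_{ij}^2\ge\sum_{l=1}^n|1-\zeta_l|^2\ge\frac{({\rm tr}\,A_J-n)^2}n\ge\frac{N^2}{16n}.\qquad∎$$

**The term with $R_2$.** Let $x$ be uniformly distributed among the vectors with exactly $k_2$ nonzero coordinates, equal to $\pm\varphi(k_2)$. By (10),
$$\mathsf E\|Bx\|_2^2=\frac{k_2\varphi(k_2)^2}N\sum_{i,j}b_{ij}^2\ge\frac{R_2^2N}{64n}.$$
Since $\|Bx\|_q\ge N^{1/q-1/2}\|Bx\|_2$, we get $\delta\ge\frac18n^{-1/2}N^{1/q}R_2$.

**The term with $Q$.** Suppose that $\delta\le\eta n^{-1/2}Q$. With $\tau=2\eta n^{-1/2}$ we then have
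$$\delta\le\tau k_1\varphi(k_1)t^{1/q}.\tag{11}$$
We show that the sum in (10) is $\lesssim\eta^2N^2/n$, which is a contradiction for small $\eta$. Testing row $i$ on a vector of signs gives
$$b^*_{i,k}\le\frac{\delta}{k\varphi(k)},\qquad1\le k\le N.\tag{12}$$

**Case $l\le k_0$.** By (9) and $q>2$, these terms contribute $\lesssim\eta^2N$.

**Case $k_0<l\le k_1$.** Let $y$ be the part of row $i$ formed by these entries, and put
$$\omega=\min\{k_0^{1/2}\varphi(k_0),\ k_1^{1/2}\varphi(k_1)\}.$$
We claim that $\|y\|_2\le\delta/\omega$.

Otherwise, consider $x=\omega y/\|y\|_2$. By (12), $\|y\|_\infty\le\delta k_0^{-1/2}/\omega$. So $\|x\|_2=\omega$, $\|x\|_\infty\le\omega k_0^{-1/2}$ and $|{\rm supp}\,x|\le k_1$. By Hölder's inequality,
$$\|x\|_p\le\omega k_0^{1/p-1/2}\le k_0^{1/p}\varphi(k_0)\quad(p\ge2),\qquad\|x\|_p\le\omega k_1^{1/p-1/2}\le k_1^{1/p}\varphi(k_1)\quad(p\le2).$$
Thus $x\in M$, whereas $(Bx)_i=\omega\|y\|_2>\delta$. This proves the claim.

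From (8), (11) and the inequalities $t^{2/q}\le t\le N/k_1$ we get $\delta/\omega\le2\eta(N/n)^{1/2}$. So these terms contribute at most $4\eta^2N^2/n$.

**Case $l>k_1$.** By (11) and (12), these entries have modulus at most $\tau t^{1/q}$. Fix $u\in[1,t^{1/q}]$, and let $\theta N^2$ be the number of pairs $(i,j)$ with $b_{ij}\ge u\tau$. Put
$$m=\lfloor tu^{-q}\rfloor+1\le2tu^{-q}.$$

No $m\times k_1$ submatrix consists of such entries. Indeed, the vector equal to $\varphi(k_1)$ on its columns and zero elsewhere would satisfy
$$\|Bx\|_q\ge m^{1/q}u\tau k_1\varphi(k_1)>\delta.$$

We now use the counting argument of Kővári, Sós and Turán [7]. Let $e_j$ be the number of entries $b_{ij}\ge u\tau$ in column $j$. If $\theta N\ge2m$, then averaging over all sets of $m$ rows and using convexity, we obtain
$$k_1>\sum_j\binom{e_j}m\Big/\binom Nm\ge\sum_j\Bigl(\frac{(e_j-m)_+}N\Bigr)^m\ge N(\theta/2)^m.$$
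Hence $\theta<2e^{-(t-1)/m}\le2e\cdot e^{-u^q/2}$. If $\theta N<2m$, then $\theta<4u^{-q}$, since $t\le N$. In both cases $\theta\lesssim u^{-q}$.

The same estimate holds for the entries $b_{ij}\le-u\tau$. Therefore the terms with $l>k_1$ contribute
$$\lesssim\tau^2N^2\Bigl(1+\int_1^\infty u^{1-q}\,du\Bigr)\lesssim\eta^2N^2/n.$$

The three cases together contradict (10) for small $\eta$. Theorem 1 is proved. ∎

## 4. Upper estimates for widths of intersections of Sobolev classes

From now on the constants depend on $d$, $q$ and the numbers $r_j$, $p_j$. We use Maiorov's discretization method [10] with the periodized Meyer wavelets.

**Theorem C** (see [11]). *There is an orthonormal basis $\{\psi_{m,i}\}_{m\ge0,\,1\le i\le N_m}$ of $L_2(\mathbb T^d)$ consisting of trigonometric polynomials, with $N_m\asymp2^{md}$, that has the following property. Let $c_mf=(\int f\psi_{m,i})_i$ and $S_mx=\sum_ix_i\psi_{m,i}$. Then for $r\in\mathbb Z_+$, $1\le p\le\infty$*
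$$\|c_mf\|_p\lesssim N_m^{1/p-1/2-r/d}\|f\|_{W_p^r},\qquad\|S_mx\|_{W^r_p}\lesssim N_m^{r/d+1/2-1/p}\|x\|_p.$$

Only these two inequalities are used below. They also hold for $BV$ in place of $W^1_1$, and for Besov spaces of positive smoothness, so Theorem 3 extends to these classes.

We set
$$M_m=\bigcap_jN_m^{1/p_j-1/q-r_j/d}B_{p_j}^{N_m}.$$
For $f\in\mathcal W$, the vector $N_m^{1/2-1/q}c_mf$ lies in a fixed multiple of $M_m$. Given matrices $A_m$ of ranks at most $n_m$, the operator $\sum_mS_mA_mc_m$ shows that
$$\lambda_{\sum n_m}(\mathcal W,L_q)\lesssim\sum_m\lambda_{n_m}(M_m,l_q^{N_m}).\tag{13}$$

Write $N=N_m$. Substituting $k=N^{1-\tau}$, we find for the set $M_m$ that $R_{1/u}=N^{u-1/q-h(u)}$. Thus
$$R_q=N^{-\rho},\qquad N^{1/q}R_2=N^{\beta_1},\qquad R_1=N^{\beta_2},$$
$$Q=\max_{0\le\tau\le1}N^{1-1/q-\max_j(r_j/d+\tau/p_j')}(1+\tau\log N)^{1/q}.$$

If some $j$ with the largest $r_j$ has $p_j>1$, then $Q\asymp N^{\beta_2}$, and the inclusion of $M_m$ in the $j$-th ball gives $\ell(M_m)\lesssim N^{\beta_2}$. Otherwise the inner maximum is constant for small $\tau$. Then $Q\asymp N^{\beta_2}\log^{1/q}(eN)$, and $\ell(M_m)\lesssim N^{\beta_2}\log^{1/2}(eN)$ by Proposition 1. In all cases
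$$N^{1/q}R_2+Q\asymp N^\beta\log^{\sigma/q}(eN).\tag{14}$$

By Proposition 2, for all $n_m\ge1$
$$\lambda_{n_m}(M_m,l_q^N)\lesssim n_m^{-1/2}N^\beta\log^{\sigma/2}(eN).\tag{15}$$
By Theorem 2, the exponent $\sigma/2$ can be replaced by $\sigma/q$ if $n_m\ge N^{2/q+\varepsilon}$ for a fixed $\varepsilon>0$. For $n_m=0$ we use the bound $N^{-\rho}$. For $n_m\ge N$ the width is zero.

In each case below $\sum n_m\lesssim n$, which is enough for the order estimate.

**Case 1.** We take $n_m=N_m$ for $N_m\le n$ and $n_m=0$ otherwise. Then (13) gives $n^{-\rho}$.

**Case 2.** Let $N_*=n^{(1/2-\beta)/\rho}$. We take
$$n_m=N_m\ \ (N_m\le n),\qquad n_m=\lceil n(N_m/n)^\beta\rceil\ \ (n<N_m\le N_*),\qquad n_m=0\ \ (N_m>N_*).$$
The levels $N_m>N_*$ contribute $\lesssim n^{\beta-1/2}$. For the middle levels,
$$n_m^{-1/2}N_m^\beta\le n^{\beta-1/2}(N_m/n)^{\beta/2}.$$
Choose small $c,\varepsilon>0$ such that $n_m\ge N_m^{2/q+\varepsilon}$ on the middle levels with $N_m\le n^{1+c}$. These levels contribute $\lesssim n^{\beta-1/2}\log^{\sigma/q}n$. On the remaining middle levels, the factor $(N_m/n)^{\beta/2}$ absorbs the logarithm in (15).

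**Case 3.** Define $N_*$ by
$$N_*^{\beta+\rho}=n^{1/2}\log^{-\sigma/q}n.\tag{16}$$
Let $\gamma=\min\{\beta,2/q\}$. We take $n_m=\lceil n(N_m/N_*)^\gamma\rceil$ for $N_m\le N_*$, and $n_m=0$ otherwise. If $\sigma=1$, then for large $n$ and $N_m\le N_*$ we have $n_m\ge N_m^{2(\beta+\rho)}$, where $2(\beta+\rho)>2/q$. So the improved form of (15) applies. The right-hand side of (13) is
$$\lesssim n^{-1/2}N_*^\beta\log^{\sigma/q}n\sum_{N_m\le N_*}(N_m/N_*)^{\beta/2}+\sum_{N_m>N_*}N_m^{-\rho}\lesssim N_*^{-\rho}.$$

**The other widths in the Example.** Here $M_m=N^{-1/q}(B_\infty^N\cap N^{1/2}B_1^N)$, and (13) holds for $d_n$ and $d^n$ as well.

The estimate $d_{n_m}(B_2^N,l_q^N)\lesssim n_m^{-1/2}N^{1/q}$ from [3] gives $d_{n_m}(M_m,l_q^N)\lesssim n_m^{-1/2}N^{1/4}$. The summation of Case 3 with $\beta=1/4$, $\sigma=0$ yields $d_n(\mathcal W,L_q)\lesssim n^{-1/(q+2)}$.

By [2], there is a subspace of codimension at most $n_m$ on which $\|x\|_2\lesssim(n_m^{-1}\log(eN))^{1/2}\|x\|_1$. Together with $\|x\|_q\le\|x\|_2^{2/q}\|x\|_\infty^{1-2/q}$, this gives $d^{n_m}(M_m,l_q^N)\lesssim(n_m^{-1}\log(eN))^{1/q}$. Taking $n_m=\lceil n/\log n\rceil$ for $N_m\le n^2$ and $n_m=0$ otherwise, we get $d^n(\mathcal W,L_q)\lesssim n^{-1/q}\log^2n$.

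## 5. Lower estimates for widths of intersections of Sobolev classes

Let $A$ be an operator of rank at most $n$ on $L_q$. By Theorem C, for $x\in M_m$ the function $N_m^{1/q-1/2}S_mx$ lies in a fixed multiple of $\mathcal W$. Since $c_mS_m=I$, the matrix $c_mAS_m$ shows that
$$\lambda_n(M_m,l_q^{N_m})\lesssim\lambda_n(\mathcal W,L_q).$$
By Theorem 1 and (14), for $N_m\ge2n$ we obtain
$$\lambda_n(\mathcal W,L_q)\gtrsim\min\bigl\{N_m^{-\rho},\ n^{-1/2}N_m^\beta\log^{\sigma/q}N_m\bigr\}.$$

**Cases 1 and 2.** We choose $m$ such that $2n\le N_m\lesssim n$. The minimum has order $n^{-\rho}$ in Case 1 and order $n^{\beta-1/2}\log^{\sigma/q}n$ in Case 2.

**Case 3.** Since $\beta+\rho<1/2$, for large $n$ the number $N_*$ from (16) exceeds $2n$, and $\log N_*\asymp\log n$. We choose $m$ such that $N_*\le N_m\lesssim N_*$. Both terms of the minimum then have order $N_*^{-\rho}$. Theorem 3 is proved. ∎
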